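# Cheeger cuts of random geometric graphs down to the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Penrose proved that Cheeger constants, Cheeger cuts and minimum bisections of random geometric graphs converge to their continuum analogues when $nr_n^d\gg\log n$. We remove the logarithm. Their limits hold whenever $nr_n^d\to\infty$: for the whole graph with Gaussian weights, and for the giant component of the unweighted graph. We also prove almost sure convergence at bounded average degree, whenever the sample is supercritical throughout the domain. The limit then involves a strictly smaller, homogenized surface tension. The results hold in every dimension $d\ge2$, for Lipschitz domains and non-uniform densities.

## 1. Results

### 1.1 Setting

We keep the assumptions of [MP]. Let $D\subset\mathbb R^d$, $d\ge2$, be bounded, open and connected, with Lipschitz boundary. Let $\rho$ be a continuous probability density on $D$ with $0<\rho_{\min}\le\rho\le\rho_{\max}<\infty$. Let $X_1,X_2,\dots$ be independent with density $\rho$, and put $\mathcal X_n=\{X_1,\dots,X_n\}$.

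The kernel $\phi:[0,\infty)\to[0,\infty)$ is nonincreasing, is positive and continuous near $0$, and satisfies
$$\sigma:=\int_{\mathbb R^d}\phi(|x|)\,|x_1|\,dx<\infty .$$
It has *range one* if $\phi(1)>0$ and $\phi=0$ on $(1,\infty)$.

Let $r=r_n\to0$ and $t=t_n=nr_n^d$. The graph $G_n$ on $\mathcal X_n$ gives the pair $\{x,y\}$ weight $\phi(|x-y|/r)$. Its edges are the pairs of positive weight, and $V_n$ is its largest component. The *Gilbert graph* of radius $r$ joins points at distance at most $r$.

For $Y\subset\mathcal X_n$, let $\mathrm{Cut}(Y)$ be the total weight of the edges leaving $Y$. With $\deg$ the weighted degree, put
$$F_n(Y)=\frac{\mathrm{Cut}(Y)}{n^2r^{d+1}},\qquad \mathrm{Vol}_1(Y)=\#Y,\qquad \mathrm{Vol}_2(Y)=\sum_{y\in Y}\deg y .$$
Let $\beta_1(p)=\min(p,1-p)$ and $\beta_2(p)=p(1-p)$. For $v,b\in\{1,2\}$, the rescaled Cheeger constant of $V\in\{\mathcal X_n,V_n\}$ and its continuum analogue are
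$$\mathrm{Ch}_{v,b}(V)=\min_{\emptyset\ne Y\subsetneq V}\frac{F_n(Y)}{\beta_b\big(\mathrm{Vol}_v(Y)/\mathrm{Vol}_v(V)\big)},\qquad 
\mathrm{CHE}_{v,b}(D,\rho)=\inf_{0<|A|<|D|}\frac{\int_{\partial^*A}\rho^2\,d\mathcal H^{d-1}}{\beta_b\big(\int_A\rho^v/\int_D\rho^v\big)} .$$
Here $A\subset D$ has finite perimeter. The perimeter $\mathrm{Per}(A)$ and the reduced boundary $\partial^*A$ are taken relative to $D$.

### 1.2 Previous results

Following [APP], García Trillos, Slepčev, von Brecht, Laurent and Bresson [GT+] proved consistency of Cheeger cuts for $t_n\gg\log n$ when $d\ge3$, and for $t_n\gg(\log n)^{3/2}$ when $d=2$. To my knowledge, the widest known range is the following.

**Theorem (Müller–Penrose [MP]).** *If $t_n/\log n\to\infty$, then $\mathrm{Ch}_{v,b}(\mathcal X_n)\to(\sigma/2)\,\mathrm{CHE}_{v,b}(D,\rho)$ almost surely. Optimal cuts and minimum bisections converge as in the case $\lambda=\infty$ of Theorems 2 and 3 below.*

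García Trillos, Murray and Thorpe [GMT] later obtained rates on closed manifolds, still for $t_n\gg\log n$.

At bounded degree, limit theorems are known for the Laplacian spectrum [AV], for graph distances [DGM], and for nearest-neighbour interface energies of planar Poisson–Voronoi tessellations [BP]. For bond percolation, Benjamini conjectured that the rescaled Cheeger constant of the giant component converges. Gold [G1] proved this on $\mathbb Z^2$. A modified constant, which also counts edges leaving the box, is treated in [BLPR, G2].

### 1.3 New results

Let $\eta_s$ be a Poisson process of intensity $s$ on $\mathbb R^d$. Let $\lambda_c$ be the critical intensity for its Gilbert graph of radius $1$. Put $Q_R=(-R/2,R/2)^d$ and $H=\{x_d<0\}$. For $\phi$ of range one and $R>2$, define
$$\mathcal E(u;\eta)=\sum_{\{x,y\}\subset\eta}\phi(|x-y|)\,|u(x)-u(y)|,\qquad 
m_R(\eta)=\min\{\mathcal E(u;\eta\cap Q_R):u=1_H\text{ off }Q_{R-2}\}.$$
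The minimum is over $\{0,1\}$-valued $u$. Taking level sets shows that $[0,1]$-valued $u$ give the same minimum.

**Theorem 1.** *Let $\phi$ have range one. The limit*
$$\kappa(s)=\lim_{R\to\infty}s^{-2}R^{1-d}\,\mathbb E\,m_R(\eta_s)$$
*exists. On $(\lambda_c,\infty)$ it is locally Lipschitz and satisfies $0<\kappa<\sigma/2$. It tends to $\sigma/2$ as $s\to\infty$.*

For the weighted graph on $\eta_s\cup\{0\}$ with $r=1$, put
$$\theta_1(s)=\mathbb P(0\leftrightarrow\infty),\qquad \theta_2(s)=s^{-1}\,\mathbb E[\deg(0);\,0\leftrightarrow\infty].$$
For any kernel, put $\kappa(\infty)=\sigma/2$, $\theta_1(\infty)=1$ and $\theta_2(\infty)=\int\phi(|x|)\,dx$.

Assume that $t_n\to\lambda$ and that one of the following holds.

* **(A)** $\phi$ has range one and $\lambda_c/\rho_{\min}<\lambda\le\infty$.
* **(B)** $\lambda=\infty$ and $\phi(s)\ge c\exp(-Cs^d)$ for some $c,C>0$.
* **(C)** $\lambda=\infty$, $\phi(1)>0$, and almost surely the Gilbert graph of radius $r_n$ on $\mathcal X_n$ is connected for all large $n$.

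Under (B) and (C), $V_n=\mathcal X_n$ for large $n$. Define
$$g=\rho^2\kappa(\lambda\rho),\qquad P(A)=\int_{\partial^*A}g\,d\mathcal H^{d-1},\qquad d\mu_v=\rho^v\,\theta_v(\lambda\rho)\,dx .$$

**Theorem 2.** *Assume (A), (B) or (C). Almost surely, for all $v,b\in\{1,2\}$,*
$$\mathrm{Ch}_{v,b}(V_n)\longrightarrow h_{v,b}:=\inf_{0<|A|<|D|}\frac{P(A)}{\beta_b\big(\mu_v(A)/\mu_v(D)\big)}\in(0,\infty).$$
*Moreover, every subsequence of optimal cuts $Y_n$ has a further subsequence along which $n^{-1}\sum_{y\in Y_n}\delta_y\to1_A\mu_1$ weakly, for some $A$ attaining $h_{v,b}$.*

**Theorem 3.** *Assume (A), (B) or (C). Almost surely,*
$$\min_{Y\subset\mathcal X_n,\ \#Y=\lfloor n/2\rfloor}F_n(Y)\longrightarrow\inf\{P(A):\ \mu_1(A)\le\tfrac12,\ \mu_1(D\setminus A)\le\tfrac12\}.$$

When $\lambda=\infty$, $h_{v,b}$ is exactly the Müller–Penrose limit. Their theorem is therefore improved in three ways.

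1. For the Gaussian kernel $e^{-s^2}$, it holds verbatim with $nr_n^d\gg\log n$ replaced by $nr_n^d\to\infty$.
2. For the unweighted graph, it holds for the giant component whenever $nr_n^d\to\infty$. For any kernel it holds for the whole graph under (C). Since $\phi(1)>0$ is only a choice of scale, (C) contains the range of [MP].
3. There is a limit at bounded degree. For constant $\rho$ it equals $\kappa(\lambda\rho)\,\mathrm{CHE}_{v,b}(D,\rho)$. The optimal cuts then remain consistent, but the constant is strictly smaller, so the condition $nr_n^d\to\infty$ in item 2 is sharp. For constant $\rho$ the threshold in (A) is also sharp, since below it there is no giant component.

We do not treat critical or partly subcritical densities, and we give no rates.

**Sources of the method.** Block arguments for isoperimetry in percolation go back to [BM, MR, Pe]. The parity argument in Lemma 6 follows Timár [Ti]. Bounding the size of a minimal cut, and using this for concentration and continuity, follows lattice work of Zhang [Z] and Rossignol–Théret [RT1, RT2]. Section 5 uses the blow-up method [FM]; compare [CT, G2].

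The main new step is Proposition 13. It turns any cut into a set of comparable perimeter, up to the Lipschitz boundary and with no logarithmic loss.

## 2. Tools

Constants $c,C>0$ may change from line to line, and never depend on $n$ or $R$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. We put $\ell=\lceil\log^2n\rceil$. In Section 3, $R$ replaces $n$ in both conventions.

Let $\mathcal P_n$ be a Poisson process of intensity $n\rho$. Since $\mathbb P(\#\mathcal P_n=n)\ge cn^{-1/2}$, a property that holds w.o.p. for $\mathcal P_n$ holds almost surely for $\mathcal X_n$ for all large $n$. The same is true if the points carry independent marks. We use this transfer without further comment.

Since $D$ is Lipschitz, $|D\cap B(x,a)|\ge ca^d$ for $x\in D$ and $a\le1$. A union bound and Borel–Cantelli then show that almost surely, for large $n$,
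$$\text{every point of $D$ is within distance }a_n:=C(n^{-1}\log n)^{1/d}\text{ of }\mathcal X_n.\tag{2.1}$$
Thus for the radii $\max(r_n,(\ell/n)^{1/d})$ the Gilbert graph is eventually connected and [MP] applies. It remains to treat the radii $\min(r_n,(\ell/n)^{1/d})$. **We therefore assume $c\le t_n\le\ell$**, so that $r=n^{-1/d+o(1)}$.

### 2.1 Quoted results

**(F1)** [PP], [P, Chapter 9 and Proposition 10.13]. The function $\theta_1$ is continuous on $(\lambda_c,\infty)$ and tends to $1$ at infinity. Fix $s>\lambda_c$ and $\alpha\in(0,1)$. With probability tending to $1$ as $L\to\infty$, the Gilbert graph on $\eta_s\cap Q_L$ has exactly one component of diameter at least $\alpha L$.

By the monotone coupling and Cauchy–Schwarz, $\theta_2$ is also continuous on $(\lambda_c,\infty)$.

**(F2)** Talagrand's convex distance inequality [Ta] has the following special case. Let $\mathcal A,\mathcal B$ be events in a product space. Suppose each $\omega\in\mathcal B$ has a set of at most $N$ coordinates on which it differs from every element of $\mathcal A$ in at least $k$ places. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-k^2/(4N)}$.

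**(F3)** From [AFP] we use $BV$ compactness, the coarea formula, and the following facts.

* $\mathrm{Per}(E)\le\mathcal H^{d-1}(D\cap\partial E)$.
* $\min(|E|,|D\setminus E|)\le C\,\mathrm{Per}(E)^{d/(d-1)}$.
* At each point of $\partial^*E$, the blow-ups of $E$ converge in $L^1_{\rm loc}$ to a half-space.
* A Radon measure whose upper $(d-1)$-density is at least $a$ on a Borel set dominates $a\mathcal H^{d-1}$ on that set.

**(F4)** [B, Lemma 3.1]. If $\mathrm{Per}(A)<\infty$, there are bounded polyhedral sets $A_k$ with $\mathcal H^{d-1}(\partial A_k\cap\partial D)=0$, $1_{A_k}\to1_A$ in $L^1(D)$ and $\mathrm{Per}(A_k)\to\mathrm{Per}(A)$. Consequently, perimeters weighted by a bounded continuous function on $D$ also converge.

### 2.2 Three lemmas

The first lemma is the moment argument of [JOR].

**Lemma 4.** *Let $\eta$ be a Poisson process with finite intensity measure $\pi$. Suppose $0\le f(x,y)\le a$ and $\int(f(x,y)+f(y,x))\,\pi(dy)\le a\ell$ for all $x$. Put $U=\sum_{x\ne y\in\eta}f(x,y)$. Then*
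$$\mathbb P\big(U>(1+\varepsilon)(\mathbb EU+6a\ell^2)\big)\le(1+\varepsilon)^{-\ell}.$$

*Proof.* Adding at most $2\ell$ fixed points to $\eta$ increases the mean of $U$ by at most $6a\ell^2$. Expanding $U^k$ and using the Mecke formula gives $\mathbb EU^{k+1}\le(\mathbb EU+6a\ell^2)\,\mathbb EU^k$ for $k<\ell$. Apply Markov's inequality to $U^\ell$. ∎

Sites of $\mathbb Z^d$ are *adjacent* if they are at sup-distance $1$, and all lattice distances are sup-distances. The *clusters* of a set of sites are its connected components. We write $S^+$ for $S$ together with its neighbours.

**Lemma 5.** *Given $k$ and $\varepsilon>0$, there is $q>0$ with the following property. Suppose the sites of a box of polynomial size are declared bad in a $k$-dependent way, each with probability at most $q$. Then w.o.p. every connected set $S$ with $\#S\ge\ell$ has at most $\varepsilon\#S$ bad sites.*

*Proof.* At most $C^m$ connected sets of size $m$ contain a given site. Each has more than $\varepsilon m$ bad sites with probability at most $2^mq^{\varepsilon m/(2k+1)^d}$. Sum over sites and over $m\ge\ell$. ∎

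**Lemma 6.** *Let $\chi$ be a $\{0,1\}$-colouring of a box, or of $\mathbb Z^d$. Let $Z$ be a set of sites meeting every bichromatic edge, and let $S$ be a cluster of $Z$.*

*(a) There is a colouring $\chi_S$ whose bichromatic edges are exactly those of $\chi$ that meet $S$.*

*(b) On $\mathbb Z^d$, put $\chi_0=1_{\{z_d<0\}}$ and $\Pi=\{|z_d|\le k\}$, where $k\ge1$. Let $\Lambda\supset[-k,k]^d$ be a finite box. Suppose $\chi=\chi_0$ off $\Lambda$ and $\Pi\subset S\subset Z\subset\Pi\cup\Lambda$. Then $S\cap\Lambda$ is connected, and we can take $\chi_S=\chi$ on $S^+$ and $\chi_S=\chi_0$ off $\Lambda$.*

*Proof.* (a) Select the bichromatic edges that meet $S$. A triangle meeting $S$ meets no other cluster, so all its bichromatic edges are selected. A triangle missing $S$ has no selected edge. Hence every triangle has an even number of selected edges. Triangles generate the cycle space, so the same holds for every cycle. Define $\chi_S$ as the parity of the number of selected edges on a path from a base point.

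(b) The function $\chi_S-\chi$ is constant modulo $2$ on $S^+$; normalize it to be zero there. A site outside $\Lambda\cup\Pi$ can be joined, outside $\Lambda\cup\Pi$, to a neighbour of $\Pi$. Both $\chi_S$ and $\chi_0$ are constant along this path, and they agree at its end.

Finally, a path in $S$ from a site of $S\setminus\Pi$ stays in $\Lambda$ until it is adjacent to $\Pi$. At that point it is adjacent to the connected set $\Pi\cap\Lambda$. ∎

### 2.3 Good blocks

For $L\ge2$, let $B_z=L(z+[0,1)^d)$, and let $N_z$ be the union of $B_z$ and the adjacent blocks. Call a Gilbert component *big* if its diameter is at least $L/2$. The block $B_z$ is *good* for $\eta$ if $\eta\cap B_z$ has a big component and $\eta\cap N_z$ has exactly one.

Big components of adjacent good blocks $B_z,B_{z'}$ are joined within $N_z$. By (F1), if $s>\lambda_c$, a block is good for $\eta_s$ with probability tending to $1$ as $L\to\infty$.

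## 3. The surface tension

In this section $\phi$ has range one. Note that $m_R(\eta)$ is increasing in $\eta$.

### 3.1 Existence

Let $\Gamma_R=\mathcal E(1_H;\eta_s\cap Q_R)-m_R(\eta_s)\ge0$. Every edge with an end in $Q_{R-2}$ lies in $Q_R$. So optimizations in disjoint translates of $Q_{R_0}$ centred on $\partial H$ do not interact. It follows that $\Gamma_R$ is at least a sum of $\lfloor R/R_0\rfloor^{d-1}$ independent copies of $\Gamma_{R_0}$. Hence $R^{1-d}\mathbb E\Gamma_R$ converges to its supremum.

By the Mecke formula, $R^{1-d}\,\mathbb E\,\mathcal E(1_H;\eta_s\cap Q_R)\to s^2\sigma/2$. Thus $\kappa(s)$ exists, and
$$\tau(s):=s^2\kappa(s)=s^2\sigma/2-\sup_{R>2}R^{1-d}\,\mathbb E\Gamma_R$$
is nondecreasing in $s$.

With positive probability, $\eta_s\cap Q_4$ consists of two adjacent points of $Q_2$ on opposite sides of $\partial H$. So $\mathbb E\Gamma_4>0$ and $\kappa(s)<\sigma/2$.

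Apply Lemma 4 to $\mathcal E(1_H;\eta_s\cap Q_R)$, and Chernoff's lower-tail bound to the sum of copies of $\Gamma_{R_0}$. For every $\varepsilon>0$ this gives
$$m_R(\eta_s)\le(\tau(s)+\varepsilon)R^{d-1}\quad\text{w.o.p.}\tag{3.1}$$
The second moment of $m_R$ is polynomially bounded, so $\mathbb E(R^{1-d}m_R-\tau(s))_+\to0$. Since the means converge, $R^{1-d}m_R(\eta_s)\to\tau(s)$ in $L^1$.

### 3.2 Continuity and concentration

A minimal cut can cross empty regions at no cost. The next lemma shows that it can nevertheless be confined to $O(R^{d-1})$ blocks.

**Lemma 7.** *Each $s_*>\lambda_c$ has a neighbourhood $I$ and constants $L,C$ such that the following holds w.o.p. for each $s\in I$, with $R'=R+6L$. There are a Borel function $\tilde u:\mathbb R^d\to\{0,1\}$ and a union of blocks $\Sigma$ such that:*

1. *$\tilde u=1_H$ off $Q_{R'-2}$, and $\mathcal E(\tilde u;\eta_s\cap Q_{R'})\le m_R(\eta_s)+C\ell^2R^{d-2}$;*
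2. *if $x,y\in Q_{R'}$, $|x-y|\le1$ and $\tilde u(x)\ne\tilde u(y)$, then $x,y\in\Sigma$;*
3. *$|\Sigma|+\#(\eta_s\cap\Sigma)\le CR^{d-1}$.*

*Proof.* The probability that a block is good is continuous in $s$. So we can choose $L$ and $I$ such that w.o.p. $m_R\le CR^{d-1}$ and the blocks meeting $Q_{2R}$ have these properties:

* each block contains at most $\ell$ points;
* each connected set of $m\ge\ell$ blocks contains at most $m/2$ bad blocks and at most $Cm$ points.

The last bound follows from the union bound of Lemma 5 and a Poisson tail estimate.

Let $u$ be a minimizer, equal to $1_H$ off $Q_{R-2}$. Put $\Lambda=\{z:N_z\cap Q_R\ne\emptyset\}$ and $\Pi=\{|z_d|\le1\}$. Let $Z$ consist of $\Pi$ and of those $z\in\Lambda$ for which $B_z$ is bad or $N_z$ contains an edge cut by $u$.

For $z\in\Lambda\setminus Z$, let $\chi(z)$ be the colour of the big component of $N_z$. Elsewhere put $\chi=\chi_0$. Adjacent sites $z,z'\notin Z$ have the same colour. If both are in $\Lambda$, this follows from goodness. If $z'\notin\Lambda$, it holds because $u\equiv\chi_0(z')$ on $N_{z'}\supset B_z$.

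Let $S\supset\Pi$ and $\chi_S$ be given by Lemma 6(b). For $z\notin\Pi$, a cut edge in $N_z$ does not cross $\partial H$, so it lies in $Q_R$. Each edge has weight at least $\phi(1)$. Hence
$$\#(S\cap\Lambda)\le\tfrac12\#(S\cap\Lambda)+Cm_R+CR^{d-1},$$
and so $\#(S\cap\Lambda)\le CR^{d-1}$.

Let $\Omega=\bigcup_{z\in S}B_z$. Set $\tilde u=u$ on $\eta_s\cap\Omega$, and on each component of $\eta_s$ that meets $\Omega$ and is not big. At all other points $x\in B_z$, set $\tilde u(x)=\chi_S(z)$. Then $\tilde u=1_H$ off $Q_{R'-2}$.

We check that every edge cut by $\tilde u$ is cut by $u$. This is clear for edges inside $\Omega$, and for edges of the components just mentioned. Any other edge with both ends outside $\Omega$ is uncut, since $\chi_S$ agrees on adjacent sites outside $S$.

The remaining edges lie in big components and join some $x\in\Omega$ to some $y\in B_z$ with $z\in S^+\setminus S$. Here $z\notin Z$, and the component of $y$ in $N_z$ is big. So $u(y)=\chi(z)=\chi_S(z)=\tilde u(y)$, as required.

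Edges cut by $u$ that lie in $Q_{R'}$ but not in $Q_R$ cross $\partial H$ near $\partial Q_R$. There are at most $C\ell^2R^{d-2}$ of them. This proves (1).

For any pair as in (2), one of the two points lies in a block of $S^+$. So (2) and (3) hold with $\Sigma$ the union of the blocks within distance $10$ of the connected set $S\cap\Lambda$. ∎

**Proposition 8.** *The function $\tau$ is locally Lipschitz on $(\lambda_c,\infty)$. For $s>\lambda_c$ and $\varepsilon>0$, w.o.p. $m_R(\eta_s)\ge(\tau(s)-\varepsilon)R^{d-1}$.*

*Proof.* Let $s<s'$ lie in $I$. Obtain $\eta_{s'}$ from $\eta_s$ by adding independent points, and colour all points by $\tilde u$. By (2) and (3), the conditional mean of the added energy is at most $C(s'-s)R^{d-1}$. The exceptional event is negligible by Cauchy–Schwarz. Thus
$$\mathbb E\,m_{R'}(\eta_{s'})\le\mathbb E\,m_R(\eta_s)+C(s'-s)R^{d-1}+o(R^{d-1}),$$
which gives $0\le\tau(s')-\tau(s)\le C(s'-s)$.

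For the second claim, take the configurations in the blocks as coordinates. Let $\mathcal A$ be the event that $m_{R'}\ge(\tau(s)-\varepsilon/3)R^{d-1}$ and that each block meeting $Q_{R'}$ has at most $\ell$ points. Then $\mathbb P(\mathcal A)\to1$. Let $\mathcal B$ be the event that $m_R<(\tau(s)-\varepsilon)R^{d-1}$ and that the conclusion of Lemma 7 holds.

Take $\eta\in\mathcal B$, with its $\tilde u$ and $\Sigma$. If $\eta'\in\mathcal A$ differs from $\eta$ in $k$ blocks of $\Sigma$, then
$$m_{R'}(\eta')\le\mathcal E(\tilde u;\eta'\cap Q_{R'})\le m_R(\eta)+C\ell^2R^{d-2}+C\ell^2k .$$
So $k\ge cR^{d-1}/\ell^2$. By (F2), $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le\exp(-cR^{d-1}/\ell^4)$. ∎

### 3.3 High intensity

**Proposition 9.** *For each $\varepsilon>0$ there is $s_1$ such that, w.o.p. uniformly in $s\ge s_1$,*
$$m_R(\eta_s)\ge(1-\varepsilon)^5(\sigma/2)\,s^2R^{d-1}.$$
*In particular, $\kappa(s)\to\sigma/2$ as $s\to\infty$.*

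*Proof.* For $\xi\in\mathbb Z^d\setminus\{0\}$ put $J(\xi)=\phi(\gamma|\xi|+\gamma\sqrt d)$. By convergence of Riemann sums, we can fix $\gamma\le1/(2\sqrt d)$ with
$$\gamma^{d+1}\sum_\xi(\xi_d)_+J(\xi)\ge(1-\varepsilon)\sigma/2 .$$
Call $\{z,z'\}$ a *link* if $J(z-z')>0$. Adjacent sites form a link of weight at least $\phi(1)$, and links have length at most $k=\lceil1/\gamma\rceil$.

In this proof let $B_z=\gamma(z+[0,1)^d)$ and $\Lambda_0=\{z:B_z\subset Q_R\}$. Call $z$ *full* if $B_z$ contains at least $(1-\varepsilon)s\gamma^d$ points.

Given a minimizer $u$, let $f(z)$ be its average over $\eta_s\cap B_z$ if $z$ is full, and let $f(z)=\chi_0(z)$ otherwise. Between two full blocks, the proportion of bichromatic pairs of points is at least $|f(z)-f(z')|$. So some level set $\chi=1_{\{f>a\}}$, with $0<a<1$, satisfies
$$m_R\ge(1-\varepsilon)^2s^2\gamma^{2d}\sum_{\{z,z'\}\subset\Lambda_0,\ \text{both full}}J(z-z')\,|\chi(z)-\chi(z')|.\tag{3.2}$$
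If a link is not contained in $\Lambda_0$, then both its blocks miss $Q_{R-2}$, so $\chi=\chi_0$ at both ends.

Let $Z$ consist of $\Pi=\{|z_d|\le k\}$ and all $z$ such that $\chi$ is nonconstant on $z+[-k,k]^d$. Apply Lemma 6(b), with $\Lambda$ the $k$-neighbourhood of $\Lambda_0$.

A $\chi_S$-bichromatic link lies in $S$, and hence is $\chi$-bichromatic. Indeed, a geodesic between its ends contains a $\chi$-bichromatic edge meeting $S$. So the whole geodesic lies in $Z$, and therefore in $S$.

Let $W$ be the total $J$-weight of the $\chi_S$-bichromatic links in $\Lambda_0$. Suppose $\xi_d>0$ and $J(\xi)>0$. Each line $z+\mathbb Z\xi$ has exactly one $\chi_0$-bichromatic step and at least one $\chi_S$-bichromatic step. By the observations above, if the former lies in $\Lambda_0$, so does the latter. Counting lines gives, for large $R$,
$$W\ge(1-\varepsilon)(R/\gamma)^{d-1}\sum_\xi(\xi_d)_+J(\xi).\tag{3.3}$$

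Each site of $S\setminus\Pi$ is within distance $k$ of a $\chi_S$-bichromatic edge. That edge lies in $\Lambda_0$ or is $\chi_0$-bichromatic. Hence $\#(S\cap\Lambda)\le C(W+R^{d-1})\le C'W$, with constants independent of $s$.

Sites are full independently, with probability tending to $1$ as $s\to\infty$. By Lemma 5, for large $s$, w.o.p. the non-full sites form as small a fraction of $S\cap\Lambda$ as we wish. The links meeting them then contribute at most $\varepsilon W$ to $W$. So the sum in (3.2) is at least $(1-\varepsilon)W$, and (3.3) finishes the proof. ∎

This proves Theorem 1 except for the positivity of $\kappa$, which is shown in Section 6.

## 4. Coarse-graining

Assume (A), (B) or (C), and put $\delta=r^{1-1/(4d)}$. Paths and components in this section refer to the Gilbert graph of radius $r$. Its edges have weight at least $\phi(1)>0$ in $G_n$.

Write $\mathcal P_n=\eta^0\cup\eta^1$, with independent Poisson parts on $D$, as follows. If $\lambda<\infty$, let $\eta^0$ have intensity $s_0r^{-d}$ for a fixed $s_0\in(\lambda_c,\lambda\rho_{\min})$. If $\lambda=\infty$, let it have intensity $n\rho_{\min}/2$. In both cases, for large $n$, $\eta^1$ has intensity at least $cr^{-d}$ on $D$.

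### 4.1 Charts, cores and free sites

Since $D$ is Lipschitz, there are finitely many $M$-bi-Lipschitz bijections $\Phi_j:(0,1)^d\to U_j\subset D$ and nonnegative $\psi_j\in C_c^\infty(\mathbb R^d)$ such that:

* $\sum_j\psi_j=1$ on $D$;
* $U_j$ contains all points of $D$ within a fixed positive distance of $D_j:=D\cap\operatorname{supp}\psi_j\ne\emptyset$.

Fix a chart $j$ and a large constant $L>M$. Let $m=\lfloor1/(Lr)\rfloor$ and $\Lambda=\{1,\dots,m\}^d$. Divide $(0,1)^d$ into $m^d$ equal cubes, indexed by $\Lambda$. Their images are the *cells* $\Delta_z$, and $x_z$ is the image of the centre of cube $z$. Points of $U_j$ at distance at most $r$ lie in equal or adjacent cells.

For adjacent $z,z'$, let $\gamma_{zz'}$ be the image of the segment joining the centres. It has length at most $2\sqrt d\,MLr$, and its open $Lr/(2M)$-neighbourhood lies in $U_j$.

We now define *good* sites. Each good site has a *core* $K_z$, which is a nonempty clique in $\eta^0\cap\Delta_z$.

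* **If $\lambda<\infty$,** use the blocks of §2.3 for $r^{-1}\eta^0$, with side $L/(10M\sqrt d)$, and scale them back by $r$. Call $z$ good if all blocks meeting the curves $\gamma_{zz'}$ are good. Its core is one vertex of a big component of the block containing $x_z$.
* **If $\lambda=\infty$,** mark a bounded number of points along each $\gamma_{zz'}$, including its ends, at successive distances at most $r/2$. Call $z$ good if the ball of radius $r/4$ about each marked point contains at least half its expected number of points of $\eta^0$. Its core is $\eta^0\cap B(x_z,r/4)$.

In both cases the following holds for every two-colouring of the vertices, with ties counted as colour $1$.

> **(G)** If the cores of adjacent good sites $z,z'$ have different majority colours, then at least $ct^2$ Gilbert edges in $B(x_z,CLr)$ are cut.

For $\lambda<\infty$, the cores are joined by a path in that ball, and $t$ is bounded. For $\lambda=\infty$, two successive balls have different majority colours, and their points together form a clique.

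The range of dependence of goodness is bounded independently of $L$. The probability of being bad can be made arbitrarily small, by taking $L$ large if $\lambda<\infty$ and $n$ large if $\lambda=\infty$. Fix $L$ accordingly. By Lemma 5, w.o.p.
$$\text{every connected }S\subset\Lambda\text{ with }\#S\ge\ell\text{ has at most }\#S/2\text{ bad sites.}\tag{4.1}$$
We work on this event, in all charts.

Call a connected set $S\subset\Lambda$ *small* if $\#S<\ell$, and *large* otherwise. If $S$ is small, the sites outside its bounding box form a connected set. Let $\hat S$ be the complement of the component of $\Lambda\setminus S$ containing them.

By (4.1), all clusters of bad sites are small. Call $z$ *free* if $z\notin\hat S$ for every cluster $S$ of bad sites. Free sites are good, and they are determined by $\eta^0$.

**Lemma 10.** *Every connected set $\pi\subset\Lambda$ of diameter at least $\ell$ contains a free site.*

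*Proof.* Suppose some site of $\pi$ is not free. Among the bad clusters $S$ with $\hat S\cap\pi\ne\emptyset$, choose one with $\hat S$ maximal. Since $\pi\not\subset\hat S$, some $z\in\pi\setminus\hat S$ is adjacent to $\hat S$. Then $z$ is adjacent to $S$, so $z$ is good.

Suppose $z\in\hat S'$ for another bad cluster $S'$. The set $S\cup\{z\}$ is connected and avoids $S'$, so it lies in $\hat S'$. Thus the connected set $\Lambda\setminus\hat S'$ avoids $S$. It meets $\Lambda\setminus\hat S$, so it is contained in $\Lambda\setminus\hat S$. This gives $\hat S\subsetneq\hat S'$, a contradiction. Hence $z$ is free. ∎

### 4.2 Long paths reach free cores

**Lemma 11.** *W.o.p. the following holds for every $j$ and every vertex $y$ within distance $\delta$ of $D_j$. If the component of $y$ is not contained in $B(y,\delta)$, then $y$ is joined within $B(y,\delta)$ to the core of a free site of chart $j$.*

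*Proof.* Condition on $\eta^0$, and fix a point $y\in D$ within distance $\delta$ of $D_j$. Let $\mathcal K$ be the component of $y$ in $(\mathcal P_n\cup\{y\})\cap B(y,\delta)$, and let $N(\mathcal K)$ be its $r$-neighbourhood. Let $f$ be the intensity of $\eta^1\cap B(y,\delta)$. For a fixed Borel set $W\subset D\cap B(y,\delta)$, we claim that
$$\mathbb E\Big[2^{-\#(\mathcal K\cap\eta^1\cap W)}\exp\Big(\tfrac12\int_{N(\mathcal K)\cap W}f\Big)\Big]=1.\tag{4.2}$$

Let $\mathcal K_\xi$ be the component obtained when $\eta^1$ is replaced by a finite set $\xi$. By the Mecke formula, the law of $\mathcal K\cap\eta^1$ has, on $k$-point sets $\xi$, the density
$$\frac1{k!}\,1_{\{\xi\subset\mathcal K_\xi\}}\prod_{x\in\xi}f(x)\,\exp\Big(-\int_{N(\mathcal K_\xi)}f\Big).$$
Multiplying by the integrand of (4.2) gives the same density with $f$ halved on $W$. That density also has total mass $1$, which proves (4.2).

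By Markov's inequality, with probability at least $1-e^{-\ell}$,
$$\#(\mathcal K\cap W)\ge cr^{-d}\,|N(\mathcal K)\cap W|-2\ell.\tag{4.3}$$

Let $W_0$ be the union of the cores of the free sites whose cells meet $B(y,\delta/2)$. Put
$$W_{i+1}=\{x\in D:\operatorname{dist}(x,W_i)<r/3\}.$$
Any two points of a cell are joined in that cell by a curve of length at most $Cr$. So for a constant $i_0$, the set $W_{i_0}$ contains all these free cells. For large $n$ it lies in $B(y,\delta)$.

Take a union bound over $y\in\eta^0$, and use the Mecke formula for $y\in\eta^1$. This shows that w.o.p. (4.3) holds for all relevant vertices $y$ and for $W_1,\dots,W_{i_0}$. Also, w.o.p. every ball of radius $r$ contains at most $C\ell$ vertices.

Let $i\ge1$. Each $x\in W_{i+1}$ is within distance $2r/3$ of some $x'\in W_{i-1}$. Then $B(x,r)\cap W_i$ contains $D\cap B(x',r/3)$, which has volume at least $cr^d$. Sum over $x\in\mathcal K\cap W_{i+1}$ and use (4.3) to get
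$$\#(\mathcal K\cap W_i)\ge c\ell^{-1}\,\#(\mathcal K\cap W_{i+1})-2\ell\qquad(1\le i<i_0).\tag{4.4}$$

Now suppose the component of $y$ leaves $B(y,\delta)$. Then $\mathcal K$ crosses at least $c\delta/(\ell r)$ disjoint annuli of width $C\ell r$ inside $B(y,\delta/2)$. By Lemma 10, it visits a free cell in each of them. So $\#(\mathcal K\cap W_{i_0})\ge cr^{-1/(4d)}/\ell$, which exceeds every fixed power of $\ell$.

Iterating (4.4) a bounded number of times gives $\mathcal K\cap W_1\ne\emptyset$. Hence $\mathcal K$ contains a vertex of $W_0$. ∎

### 4.3 From a cut to a union of cells

Fix a chart $j$ and any set $Y$ of vertices. Let $\chi(z)$ be the majority value of $1_Y$ on $K_z$ if $z$ is good, and let $\chi(z)=0$ otherwise. Let $T$ be the set of good sites having a good neighbour of the other colour. By (G),
$$\#T\le C\,\mathrm{Cut}(Y)/t^2 .$$

Let $Z$ be the union of $T$ and the bad sites. It meets every bichromatic edge. For each small cluster $S$ of $Z$, take $\chi_S$ from Lemma 6(a), normalized to vanish off $\hat S$. Define
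$$\bar\chi=\chi+\sum_{S\text{ small}}\chi_S\pmod 2,\qquad E_j=\bigcup_{\bar\chi(z)=1}\Delta_z .$$

An edge meets at most one cluster of $Z$. So every $\bar\chi$-bichromatic edge meets a large cluster. By (4.1), the large clusters have at most $2\#T$ sites in total. Each face of a cell has area at most $Cr^{d-1}$. Therefore
$$\mathrm{Per}(E_j;U_j)\le Cr^{d-1}\,\#T\le CF_n(Y).\tag{4.5}$$

**The giant component.** Apply this construction with $Y$ a Gilbert component. By (G), $T=\emptyset$. So $\bar\chi$ is constant, and it equals $\chi$ at free sites. Consequently all free cores of chart $j$ lie in a single component $\mathcal C_j$. By Lemma 10, $\mathcal C_j$ comes within distance $C\ell r$ of every point of $U_j$.

By Lemma 11, $\mathcal C_j=\mathcal C_k$ whenever $D_j\cap D_k\ne\emptyset$. Since $D$ is connected, all the $\mathcal C_j$ equal one component $\mathcal C$. Lemma 11 also gives
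$$\mathcal C=\{y:\text{the component of $y$ is not contained in }B(y,\delta)\}.\tag{4.6}$$

### 4.4 Volumes

Return to $\mathcal X_n$, and define
$$\nu_{n,v}=\frac1n\sum_{y\in\mathcal X_n}\Big(\frac{\deg y}{t}\Big)^{v-1}\delta_y,\qquad \mu_{n,v}=1_{V_n}\,\nu_{n,v}.$$

**Lemma 12.** *Almost surely, $\mu_{n,v}\to\mu_v$ weakly for $v=1,2$, and for large $n$,*
$$\nu_{n,v}(B(x,\delta))\le C\delta^d\quad\text{for all }x.\tag{4.7}$$
*Under (A), almost surely $V_n=\mathcal C$ for large $n$.*

*Proof.* We have $n\delta^d\ge cr^{-1/4}$. So (4.7) holds w.o.p. for $\mathcal P_n$, by a Poisson tail bound, Lemma 4, and a union bound over a $\delta$-net.

Assume (A), and let $f$ be bounded and continuous. Consider $\int_{\mathcal C}f\,d\nu_{n,v}$ for $\mathcal P_n$, with $\mathcal C$ defined by (4.6). Split it over a grid of cubes of side $\delta$. Each term depends only on the points within distance $2\delta$ of its cube, and is w.o.p. at most $C\delta^d$ in absolute value. Truncating the terms at this level changes the total mean by $o(1)$.

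The truncated terms split into a bounded number of families, each consisting of independent variables. By Hoeffding's inequality, the sum is w.o.p. within any fixed $\varepsilon$ of its mean.

By the Mecke formula, that mean is
$$\int_D f(y)\rho(y)\,\mathbb E\big[(\deg(y)/t)^{v-1};\,y\in\mathcal C\big]\,dy,$$
with $y$ added to $\mathcal P_n$. The expectation is bounded, and it tends to $\rho(y)^{v-1}\theta_v(\lambda\rho(y))$. For $\lambda<\infty$, sandwich the rescaled process near $y$ between homogeneous processes and use the continuity of $\theta_v$. For $\lambda=\infty$, use $\theta_1(s)\to1$ and the $L^2$ convergence $\deg(y)/t\to\rho(y)\theta_2(\infty)$.

Taking countably many $f$ gives $1_{\mathcal C}\nu_{n,v}\to\mu_v$ almost surely. In particular $\#\mathcal C\ge cn$. By (4.6) and (4.7), every other component has $o(n)$ vertices. So $V_n=\mathcal C$.

Under (B) or (C), repeat the argument without the condition $y\in\mathcal C$, using the kernel $\phi1_{[0,K]}$. By Lemma 4, the remaining edges contribute at most $C\int_{|x|>K}\phi(|x|)\,dx+o(1)$ to $\nu_{n,2}(D)$. Let $K\to\infty$. ∎

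### 4.5 The coarse-graining estimate

**Proposition 13.** *Almost surely, for all large $n$, every $Y\subset V_n$ has an associated set $E\subset D$ with $\mathrm{Per}(E)\le CF_n(Y)$ and the following property. For $v=1,2$ and every Lipschitz $f:D\to[0,1]$,*
$$\int|1_Y-f|\,d\mu_{n,v}\le C\Big(\int_D|1_E-f|\,dx+\delta\,\mathrm{Lip}(f)+\ell^2r^{1/2}F_n(Y)\Big).\tag{4.8}$$

*Proof.* Call an edge of $G_n$ *heavy* if its weight is at least $r^{1/4}$. Gilbert edges are heavy for large $n$. Call $x\in D$ *calm* if no heavy cut edge has an end in $B(x,C_1\delta)$, where $C_1$ is a large constant. The points that are not calm have total volume at most
$$C\delta^dr^{-1/4}\,\mathrm{Cut}(Y)=Ct^2r^{1/2}F_n(Y)\le C\ell^2r^{1/2}F_n(Y).\tag{4.9}$$
We claim that
$$x\in D_j\text{ calm},\quad y\in V_n\cap B(x,\delta)\quad\Longrightarrow\quad1_{E_j}(x)=1_Y(y).\tag{4.10}$$

Let $\Lambda'$ be the bounding box of the sites whose cells meet $B(x,2\delta)$. If $C_1$ is large, (G) shows that no site of $T$ lies within distance $3\ell$ of $\Lambda'$. By (4.1), every site of a large cluster of $Z$ lies within distance $\ell$ of $T$. So no large cluster meets $\Lambda'$, and $\bar\chi$ is constant on $\Lambda'$, with value $1_{E_j}(x)$.

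A small cluster $S$ of $Z$ with $\hat S\cap\Lambda'\ne\emptyset$ misses $T$, so it is a cluster of bad sites. Hence $\bar\chi=\chi$ at the free sites of $\Lambda'$.

If $y\in\mathcal C$, Lemma 11 joins $y$ within $B(x,2\delta)$ to the core of such a site. Neither this path nor the core contains a cut edge. This proves (4.10) for $y\in\mathcal C$, and hence under (A) and (C).

Under (B), pick $y'\in\mathcal C\cap B(x,\delta)$. The points $y$ and $y'$ are joined by a curve in $U_j$ of length at most $C\delta$. By (2.1), a chain of vertices follows this curve with steps of length at most $3a_n$. Each step has weight at least $c\exp(-C\log n/t)=n^{-o(1)}$, so it is heavy. Thus $1_Y(y)=1_Y(y')$, and (4.10) follows in this case too.

Put $u=\sum_j\psi_j1_{E_j}$. Every ball $B(x,\delta)$ with $x\in D$ meets $V_n$. So at a calm point $x$, all the values $1_{E_j}(x)$ with $x\in D_j$ agree, and $\sum_j1_{E_j}(x)\nabla\psi_j(x)=0$. The product rule, (4.5) and (4.9) now give $|Du|(D)\le CF_n(Y)$.

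By the coarea formula, some $E=\{u>a\}$ with $0<a<1$ has $\mathrm{Per}(E)\le CF_n(Y)$. It satisfies $1_E(x)=1_Y(y)$ for all calm $x$ and all $y\in V_n\cap B(x,\delta)$.

Finally, Fubini's theorem gives
$$c\delta^d\int|1_Y-f|\,d\mu_{n,v}\le\int_D\int_{B(x,\delta)}|1_Y-f|\,d\mu_{n,v}\,dx .$$
By (4.7), the inner integral is at most $C\delta^d\big(|1_E(x)-f(x)|+\delta\,\mathrm{Lip}(f)\big)$ when $x$ is calm, and at most $C\delta^d$ otherwise. Together with (4.9), this proves (4.8). ∎

For $Y_n\subset V_n$, write $Y_n\to A$ if $1_{Y_n}\mu_{n,v}\to1_A\mu_v$ weakly for both $v=1,2$.

**Corollary 14.** *Almost surely, the following holds. If $F_n(Y_n)$ is bounded along a subsequence, then along a further subsequence the associated sets $E_n$ converge in $L^1$ to some $A$. Moreover, $Y_n\to A$ and $\mathrm{Per}(A)\le C\liminf F_n(Y_n)$.*

*Proof.* Compactness and lower semicontinuity in $BV$ give $A$ and the perimeter bound. By (4.8), for Lipschitz $f:D\to[0,1]$,
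$$\limsup_n\int|1_{Y_n}-f|\,d\mu_{n,v}\le C\|1_A-f\|_{L^1}.$$
Use Lemma 12, and let $f\to1_A$ in $L^1$. ∎

## 5. The limiting cost of a cut

By a *cube* we now mean an open cube $Q$ of any orientation with $\bar Q\subset D$, together with a half-space $H_Q$ that bisects it parallel to a face. Let $a$ be its side length.

Suppose $\phi$ has range one. Consider colourings of $\mathcal X_n\cap Q$ that equal $1_{H_Q}$ within distance $r$ of $\partial Q$. Let $\mathfrak m_n(Q)$ be the least weight of their cut edges inside $Q$, divided by $n^2r^{d+1}$.

After rescaling by $1/r$, $\mathfrak m_n(Q)$ becomes $t^{-2}r^{d-1}m_{a/r}$, and $\mathcal P_n$ has intensity $t\rho$. We compare with homogeneous processes, using monotonicity of $m_R$. Then (3.1) and Propositions 8 and 9 give, almost surely,
$$\liminf_n\mathfrak m_n(Q)\ge a^{d-1}\inf_Qg,\qquad\text{and, if }\lambda<\infty,\qquad\limsup_n\mathfrak m_n(Q)\le a^{d-1}\sup_Qg.\tag{5.1}$$

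**Proposition 15.** *Almost surely, whenever $Y_n\to A$ along a subsequence and $\mathrm{Per}(A)<\infty$, we have $\liminf F_n(Y_n)\ge P(A)$ along that subsequence.*

*Proof.* First assume (A). Let $\zeta_n$ place the weight of each cut edge, divided by $n^2r^{d+1}$, at one of its ends. Passing to a subsequence, we may assume that $F_n(Y_n)$ has a finite limit and that $\zeta_n\to\zeta$ weakly on $\bar D$.

For a cube $Q$, put $e(Q)=a^{-d}|(A\triangle H_Q)\cap Q|$. We claim that for $0<\alpha<1/4$,
$$\zeta(\bar Q)\ge a^{d-1}\Big(\inf_Qg-C\alpha-Ce(Q)/\alpha\Big).\tag{5.2}$$
The left side is upper semicontinuous in $Q$, and the right side is continuous. So it suffices to treat a fixed countable dense family of pairs $(Q,\alpha)$. In particular, the exceptional null set does not depend on $(Y_n)$.

Write $h=1_{H_Q}$. Let $u=1_{Y_n}$ on $V_n$. Give each other component the constant colour that $h$ takes at one of its points. This creates no cut edges. By (4.6), vertices outside $V_n$ with $u\ne h$ lie within distance $\delta$ of $\partial H_Q$. By (4.7), they have $\nu_{n,2}$-mass $O(\delta)$. Hence
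$$\int_Q|u-h|\,d\nu_{n,2}\longrightarrow\mu_2\big((A\triangle H_Q)\cap Q\big)\le Ca^de(Q).\tag{5.3}$$

Choose $\psi:Q\to[0,1]$ with Lipschitz constant $1/(\alpha a)$, equal to $0$ within distance $\alpha a$ of $\partial Q$ and to $1$ beyond distance $2\alpha a$. For large $n$, the function $w=\psi u+(1-\psi)h$ is a $[0,1]$-valued competitor for $\mathfrak m_n(Q)$. It satisfies
$$|w(x)-w(y)|\le|u(x)-u(y)|+(1-\psi(x))\,|h(x)-h(y)|+|\psi(x)-\psi(y)|\,|u(y)-h(y)| .$$

Multiply by the edge weights, sum over the edges in $Q$, and divide by $n^2r^{d+1}=ntr$. By Lemma 4, the middle term contributes at most $C\alpha a^{d-1}+o(1)$. Thus
$$\mathfrak m_n(Q)\le\zeta_n(\bar Q)+C\alpha a^{d-1}+\frac1{\alpha a}\int_Q|u-h|\,d\nu_{n,2}+o(1).$$
Now (5.1) and (5.3) give (5.2).

Let $x\in\partial^*A$, and consider the half-space obtained by blowing up $A$ at $x$. Choose finitely many cubes with disjoint closures in the unit ball, bisected by this half-space, that cover all but a fraction $\varepsilon$ of the equatorial disc. Scale them by $\varrho$ and translate them to $x$. As $\varrho\to0$, each of the resulting cubes has $e(Q)\to0$.

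Sum (5.2) over these cubes. Let $\varrho\to0$, and then let $\alpha,\varepsilon\to0$. This shows that the lower $(d-1)$-density of $\zeta$ at $x$ is at least $g(x)$. By (F3), $\lim F_n(Y_n)=\zeta(\bar D)\ge P(A)$.

Under (B) or (C) we have $V_n=\mathcal X_n$. Replace $\phi$ by $\phi1_{[0,K]}$, where $\phi(K)>0$. This decreases all cuts and degrees, and the new kernel has range one when $r$ is replaced by $Kr$. The argument above gives the lower bound with $\sigma$ computed for the truncated kernel. Let $K\uparrow\sup\{s:\phi(s)>0\}$. ∎

**Proposition 16.** *Let $\mathrm{Per}(A)<\infty$ and $\varepsilon>0$. Almost surely, for large $n$, there is $Y_n\subset V_n$ with*
$$F_n(Y_n)\le P(A)+\varepsilon,\qquad|\mu_{n,v}(Y_n)-\mu_v(A)|\le\varepsilon\quad(v=1,2).$$

*Proof.* It suffices to obtain errors $C\varepsilon$. By (F4), we may assume that $A$ is a bounded polyhedral set with $\mathcal H^{d-1}(\partial A\cap\partial D)=0$. Extend $\rho$ by zero outside $D$. For $\mathcal P_n$, the mean of $F_n(\mathcal P_n\cap A)$ is
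$$\int\phi(|\xi|)\Big(\frac1r\int1_A(x)\,1_{A^c}(x+r\xi)\,\rho(x)\rho(x+r\xi)\,dx\Big)d\xi .$$
The inner expression is at most $C|\xi|$. It tends to $\int_{\partial A\cap D}\rho^2\,(\xi\cdot\mathbf n)_+\,d\mathcal H^{d-1}$, where $\mathbf n$ is the outer normal. So the mean tends to $(\sigma/2)\int_{\partial A\cap D}\rho^2\,d\mathcal H^{d-1}$.

If $\lambda=\infty$, take $Y_n=V_n\cap A$ and apply Lemmas 4 and 12.

If $\lambda<\infty$, choose finitely many cubes $Q_i$, with sides $a_i$ and disjoint closures, such that $A=H_{Q_i}$ near $\bar Q_i$. Choose them to cover all but $\varepsilon$ of the area of $\partial A\cap D$, and so small that
$$\sum_i|Q_i|\le\varepsilon,\qquad\sum_ia_i^{d-1}\sup_{Q_i}g\le P(A)+\varepsilon .$$
Use an optimal colouring for $\mathfrak m_n(Q_i)$ in each $Q_i$, and use $1_A$ elsewhere.

An edge not contained in a single $Q_i$ has both ends coloured by $1_A$. By the calculation above and Lemma 4, such edges contribute at most $C\varepsilon+o(1)$. By (5.1), the other edges contribute at most $P(A)+\varepsilon+o(1)$. Let $Y_n$ be the set of vertices of $V_n$ with colour $1$. The volume estimate follows from Lemma 12. ∎

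## 6. Proofs of the theorems

**Proof of Theorem 2.** Applying Proposition 16 to a minimizing sequence gives
$$\limsup_n\mathrm{Ch}_{v,b}(V_n)\le h_{v,b}<\infty.$$

Let $Y_n$ be optimal cuts, and put $p_n=\mu_{n,v}(Y_n)/\mu_{n,v}(D)>0$. By Lemma 12, the conclusion is unaffected by taking complements, so we may assume $p_n\le1/2$. Then $F_n(Y_n)\le Cp_n$.

Given any subsequence, Corollary 14 provides a further subsequence along which $E_n\to A$ and $Y_n\to A$. In particular, $p_n\to p:=\mu_v(A)/\mu_v(D)\le1/2$.

Suppose $p=0$. Since $\mu_v$ has positive density, $|E_n|\to0$. Apply (4.8) with $f=0$, and then the relative isoperimetric inequality:
$$p_n\le C|E_n|+o(1)F_n(Y_n)\le CF_n(Y_n)^{d/(d-1)}+o(1)F_n(Y_n)=o(p_n).$$
This is impossible, so $p>0$.

By Proposition 15, along this subsequence,
$$h_{v,b}\le\frac{P(A)}{\beta_b(p)}\le\liminf\mathrm{Ch}_{v,b}(V_n)\le\limsup\mathrm{Ch}_{v,b}(V_n)\le h_{v,b}.$$
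This proves the convergence, and shows that $A$ is a minimizer. Finally, Corollary 14 gives $0<\mathrm{Per}(A)\le C\liminf F_n(Y_n)$, so $h_{v,b}>0$. ∎

**End of the proof of Theorem 1.** Take $D=(0,1)^d$, $\rho=1$ and $\lambda=s>\lambda_c$. Theorem 2 gives $\kappa(s)\,\mathrm{CHE}_{1,1}(D,1)=h_{1,1}>0$. Hence $\kappa(s)>0$. ∎

**Proof of Theorem 3.** *Lower bound.* Let $Y_n$ be optimal bisections, with $F_n(Y_n)$ bounded along a subsequence. We have $F_n(Y_n\cap V_n)\le F_n(Y_n)$. By Corollary 14, $Y_n\cap V_n\to A$ along a further subsequence. Each side of the bisection has at most $(n+1)/2$ points, so $A$ satisfies both constraints. Proposition 15 gives the lower bound.

*Upper bound.* Let $A$ satisfy the constraints, and take $Y_n$ from Proposition 16. For large $n$, both $Y_n$ and $V_n\setminus Y_n$ have at most $(1/2+2\varepsilon)n$ points. Every other component of $G_n$ has $o(n)$ points. By adding some of these components to $Y_n$, at no cost, we obtain $|\#Y_n-\lfloor n/2\rfloor|\le3\varepsilon n$.

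Cover $D$ by a grid of side $a=C\varepsilon^{1/d}$. If $C$ is large, some grid cube $Q$ contains at least $3\varepsilon n$ points of the colour that is in excess. Put $Q^s=Q\cap\{x_1\le s\}$. The first coordinates of the sample points are almost surely distinct. So for a suitable $s$, giving all points of $Q^s$ the other colour produces an exact bisection. This increases $F_n$ by at most $F_n(\mathcal X_n\cap Q^s)$.

If $kr\le s\le(k+1)r$, every edge leaving $Q^s$ goes from $Q^{(k+1)r}$ to the complement of $Q^{kr}$. For $\mathcal P_n$, the normalized weight of these edges has mean at most
$$Ca^{d-1}\int\phi(|\xi|)(1+|\xi|)\,d\xi .$$
Lemma 4 and a union bound over $Q$ and $k$ show that, almost surely for large $n$, the increase is at most $Ca^{d-1}$.

Thus the limit superior of the normalized minimum bisection is at most $P(A)+\varepsilon+C\varepsilon^{(d-1)/d}$. Let $\varepsilon\to0$ and take the infimum over $A$. ∎
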